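\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\title{Terminal quotients of regular 3-folds by $\mathbf{Z}/p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\def\m{\mathfrak{m}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\fj{\mathfrak{j}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\renewcommand\labelenumi{(\arabic{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

Terminal singularities are Cohen-Macaulay in characteristic zero. In
dimension 3 this remains true for perfect residue fields of
characteristic greater than 5, by Arvidsson--Bernasconi--Lacini and
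Bernasconi--Koll\'ar \cite{ABL,BK}. Totaro showed that it fails for
$p=2,3,5$, by giving an example in characteristic $p$ and an example in
mixed characteristic $(0,p)$ \cite{T1,T2}. Each is the quotient of a
regular 3-fold by an action of $\Z/p$ with an isolated fixed point. Posva
later found another example in characteristic 2, a quotient by $\alpha_2$
\cite{Posva}.

For $p=3$ and $5$, the canonical class of Totaro's examples is not Cartier.
He expected that there are also examples where it is Cartier
\cite[Remarks 6.2, 7.2, 8.2, 9.2]{T2}. We prove this, and show that there
are even factorial examples. Moreover, a terminal 3-fold can be arbitrarily
far from Cohen-Macaulay.

\begin{theorem}
\label{examples}
Let $k$ be an algebraically closed field of characteristic
$p\in\{2,3,5\}$. There are terminal singularities $P\in X$ of dimension 3
of each of the following kinds, both over $k$ and flat over the Witt ring
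$W(k)$.
\begin{enumerate}
\item The completed local ring of $X$ at $P$ is a unique factorization
domain and is not Cohen-Macaulay.
\item The local cohomology $H^2_P(X,O)$ has any prescribed length
$\ell\geq 1$. If $p-1$ divides $\ell$, we can also take $K_X$ to be Cartier.
\end{enumerate}
\end{theorem}

The examples come from our main result, which decides for {\it every}
action of $\Z/p$ on a regular 3-fold with an isolated fixed point of
residue characteristic $p$ whether the quotient is terminal. It is a wild
counterpart of the theorem of Morrison and Stevens on terminal cyclic
quotients \cite{MS}. Yasuda treated linear actions of $\Z/p$ in
characteristic $p$ \cite{Yasuda}, but those never have isolated fixed points.

Let $\sigma$ generate $G=\Z/p$, let $D=\sigma-1$ act on functions, and let
$\m$ be the maximal ideal at the fixed point. The {\it rank} of the action
is the rank of $D$ on $\m/\m^2$. For an action of rank 1, coordinates
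$x,y,z$ are {\it adapted} if $y=Dx$ and $Dz\in\m^2$. For $p=2$ the rank
turns out to be zero, and there is a semilinear endomorphism $\varphi$ of
$\m/\m^2$ with $Dt\equiv\varphi(t)^2\pmod{\m^3}$. When $\varphi\neq 0$ and
$\varphi\circ\varphi=0$, coordinates are {\it adapted} if $\varphi(x)=y$
and $\varphi(z)=0$. Given adapted coordinates, write $o_S(f)$ and $o_C(f)$
for the order of vanishing at the fixed point of the restriction of $f$ to
the surface $S=\{y=0\}$ and to the curve $C=\{y=z=0\}$.

\begin{theorem}
\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $Y$
be a regular affine scheme of dimension 3, of finite type over $k$ or
$W(k)$. Let $G=\Z/p$ act on $Y$ over that base, with an isolated fixed
point $P\in Y(k)$. Then $Y/G$ is not Cohen-Macaulay at $P$. It is terminal
at $P$ if and only if one of the following holds. (The conditions may be
tested in any adapted coordinates.)
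\begin{enumerate}
\item $p=2$ and $\varphi\circ\varphi\neq 0$.
\item $p=2$, $\varphi\neq0$, $\varphi\circ\varphi=0$, and both

{\rm (a)} $o_S(Dy)=4$ or $o_S(2)=2$;

{\rm (b)} $o_C(Dy)=4$ or $o_C(Dz)=4$ or $o_C(2)=2$.
\item $p=3$, the rank is 1, and both

{\rm (a)} $o_S(Dy)=3$ or $o_S(Dz)=2$;

{\rm (b)} $o_C(Dy)=3$ or $o_C(Dz)=3$ or $o_C(3)=3$.
\item $p=5$, the rank is 1, and $o_C(Dy)=2$.
\item $p=5$, the rank is 2, and the fixed point scheme has length 4 or 5
at $P$.
\end{enumerate}
\end{theorem}

In particular, terminality depends only on the action modulo $\m^6$.
Totaro's examples are of types (1), (3) and (4). Type (5) contains a very
simple new one. Let $\Z/5$ act on $\P^3$ in characteristic 5 by a single
Jordan block. The fixed point scheme is $\Spec k[t]/(t^4)$ and the rank is 2.
So $\P^3/(\Z/5)$ is a terminal Fano 3-fold that is not Cohen-Macaulay.

If $G$ acts freely in codimension 1 and $Y/G$ is terminal, then the fixed
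points are isolated, by purity of the branch locus. So Theorem \ref{main}
covers all actions of $\Z/p$ without fixed divisors. We do not classify
terminal singularities which are not quotients of this kind.

The proofs in \cite{T2} construct a partial resolution for each example. We
estimate the discrepancies of all valuations directly, starting from the
ramification formula used there. The leading term of $D$ with respect to
a valuation is a derivation $\delta$, which brings us close to Posva's
calculations with vector fields. The relation $\sigma^p=1$ and the
isolatedness of the fixed point leave few possibilities for $\delta$.
Sections \ref{p2}--\ref{p5} treat $p=2,3,5$, and sections \ref{ufd} and
\ref{long} prove Theorem \ref{examples}.

\section{Notation}

Let $Y,G,P$ be as in Theorem \ref{main}, and put $X=Y/G$, $W=W(k)$ and
$B=O_{Y,P}$. We follow \cite[section 2.1]{Kollar} for canonical classes and
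discrepancies. Near $P$, $X$ is $\Q$-factorial and is regular away from
$P$. Write $\tr$ and $N$ for the trace and norm of $G$. The ideal
$\fa\subset B$ of the fixed point scheme is generated by $Dx,Dy,Dz$, for
any coordinates (regular system of parameters) $x,y,z$. These three
elements form a regular sequence, as $P$ is isolated. We also write
$x_1,x_2,x_3$ for $x,y,z$.

Elements of $k$ are identified with their Teichm\"uller lifts. Each $f$ in
the completion $\widehat B$ is uniquely a power series in $x,y,z$ with such
coefficients, and we say that $f$ {\it contains} the monomials that occur.
We write $f_x,f_y,f_z$ for the formal partial derivatives of this series.
Divisorial valuations centered at $P$ extend to $\widehat B$, and we pass
freely between $B$ and $\widehat B$. Coordinates can always be truncated
at high order so that they lie in $B$.

Positive weights $(w_1,w_2,w_3)$ on the coordinates define a
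{\it monomial} valuation $w$, with associated graded ring $k[x,y,z]$. A bar
denotes an initial form.

The letter $v$ always denotes a divisorial valuation centered at $P$, with
value group $\Z$ and log discrepancy $A$ over $Y$. Put
$$a=v(x),\quad b=v(y),\quad c=v(z),\quad \mu=\min(a,b,c).$$
The pair $(Y,\{xyz=0\})$ is log canonical, and its log canonical places are
monomial. Therefore
\begin{equation}
\label{snc}
A\geq a+b+c,\ \text{ with equality if and only if $v$ is monomial in $x,y,z$.}
\end{equation}

\section{Discrepancies and weights}
\label{disc}

Call $v$ {\it ramified} if
$$s=s(v):=\inf_{f\neq 0}\big(v(Df)-v(f)\big)$$
is positive. Then $v$ is $G$-invariant, and its ramification index $e$ over
$X$ is $p$ (the {\it wild} case) or 1 (the {\it fierce} case). It is wild
exactly when $v(Df)>s$ for all rational functions $f$ with $v(f)=0$. The
exponent of the different is $(p-1)(s+1)$ in the wild case and $(p-1)s$ in
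the fierce case \cite[section 2.1]{XZ}, \cite[section 3]{T2}. By the Hurwitz
formula, the corresponding divisor over $X$ has log discrepancy
$\Lambda/e$, where
$$\Lambda:=A-(p-1)s.$$
Any other $v$ is unramified over $X$ and gives log discrepancy $A\geq 3$.
Call $v$ {\it bad} if it is ramified and
$$\Lambda\leq 1,\qquad\text{or}\qquad v\text{ is wild and }\Lambda\leq p.$$
Thus {\it $X$ is terminal at $P$ if and only if no valuation is bad.}

We say that weights $w$ {\it have shift} $s>0$ if $w(Dx_i)\geq w_i+s$ for
all $i$. Then $w(Df)\geq w(f)+s$ for all $f$. So coprime integer weights
with shift $s$ and $w_1+w_2+w_3\leq (p-1)s+1$ define a bad valuation.

For a ramified $v$, or for weights with shift $s$, the operator $D$ induces
a derivation $\delta$ of degree $s$ on the graded ring. In $\Z[G]$ we have
$\tr\equiv D^{p-1}+p\pmod{pD}$. Applying this to an element of trace zero
shows that $v(p)\geq (p-1)s$. Hence $v(\tr f)\geq v(f)+(p-1)s$ for all $f$.
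Let $\bar p$ be the class of $p$ in degree $(p-1)s$, possibly zero. The
same identity gives
\begin{equation}
\label{closed}
\delta^{p-1}\bar f=-\bar p\bar f\ \text{ whenever }\tr f=0.
\quad\text{In particular, }\ \delta^p=-\bar p\,\delta.
\end{equation}

Suppose that $v$ is wild, and let $\tau=Dt/t$ for a uniformizer $t$. Then
$v(\tau)=s$, and for every $f\neq0$,
\begin{equation}
\label{wild}
\delta\bar f=v(f)\,\bar\tau\bar f.
\end{equation}
So $v(Df)=v(f)+s$ if and only if $p\nmid v(f)$.

\begin{lemma}
\label{chain}
Suppose that $y=Dx$ and $v$ is ramified. Then $A\geq 2a+s+c$. If $v$ is wild
and equality holds, then $p$ divides both $b=a+s$ and $c$.
\end{lemma}

\begin{proof}
The inequality follows from \eqref{snc}. If equality holds, then $v$ is
monomial and $\delta x=y$. In the wild case, \eqref{wild} gives
$\delta y=by^2/(ax)$ and $\delta z=cyz/(ax)$. These are polynomials, so
they vanish.
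\end{proof}

Suppose that $a\geq c$. We call $x$ {\it maximal} if no substitution
$x\mapsto x-\lambda z^n$ ($\lambda\in k$, $n\geq1$) increases $a$. Since
$a\leq A$, finitely many such substitutions make $x$ maximal.

\begin{lemma}
\label{plane}
Suppose that $a\geq c$ and $x$ is maximal. Let $f$ be a series in $x$ and
$z$ alone, of order $r\leq 3$, with $v(f)>ra$. Then $r\geq2$, $a>c\geq 2$,
and
$$A\geq a+b+c+v(f)-ra.$$
\end{lemma}

\begin{proof}
Let $w$ have weights $(a,b,c)$, and write $a/c=n/d$ in lowest terms. We have
$w(f)\leq ra<v(f)$. So the $w$-initial form of $f$ has degree at most $r$ in
$x$, and it has a factor $x^d-\lambda z^n$ whose value under $v$ exceeds
$da$. Maximality gives $d\geq2$. Hence $r\geq 2$, $a>c\geq2$, and the factor
is simple.

Let $\pi$ be a Laurent monomial in $x,z$ of value $c/d$, and let
$u=x^d/z^n-\lambda$. On the blow-up of $(x,z)$ with weights $(n,d)$, the
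center of $v$ is a regular point with coordinates $\pi,u,y$. The divisor
$\{\pi=0\}$ has log discrepancy $n+d$. Since the factor is simple,
$f'=f/\pi^{w(f)/v(\pi)}$ is a unit times $u$ modulo $(\pi,y)$. So
$\pi,f',y$ are coordinates too, and $A\geq (n+d)v(\pi)+v(f')+b$.
\end{proof}

\section{Consequences of an isolated fixed point}

Let $M$ be the Jacobian matrix of $(\sigma x,\sigma y,\sigma z)$, viewed
over $B/\fa$.

\begin{lemma}
\label{conormal}
\begin{enumerate}
\item If a series in $W[[x,y,z]]$ represents a $G$-invariant element $f$,
then its partial derivatives lie in $\fa$. Hence, for any weights, each
nonzero partial derivative of $\bar f$ is the initial form of an element of
$\fa$.
\item $\sigma$ acts linearly on $\fa/\fa^2$ with matrix $M$, and
$1+M+\cdots+M^{p-1}=0$. In particular, $D^{p-1}=0$ on $\m/\m^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\fa/\fa^2$ is free over $B/\fa$ on the $Dx_i$, and
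$Df\equiv\sum f_{x_i}Dx_i\pmod{\fa^2}$ by Taylor's formula. This gives (1).
For (2), use that $\sigma Dx_i=D\sigma x_i$ and $\tr Dx_i=0$.
\end{proof}

\begin{lemma}
\label{jac}
Let $J\in B$ lift $\det M$, and let $v$ be ramified. Then $v(J-1)\geq s$. If
$v$ is wild, then $v(J-1-\Lambda\tau)>s$.
\end{lemma}

\begin{proof}
Write $\widehat B=W[[x,y,z]]/(\Phi)$. Lift $\sigma$ to an automorphism of
$W[[x,y,z]]$, with $\sigma\Phi=u\Phi$. Then $(u-1)\Phi$ lies in
$(Dx,Dy,Dz)$. As $Dx,Dy,Dz,\Phi$ is a regular sequence, $u\equiv1\pmod\fa$.
By adjunction, a generator $\omega$ of the canonical module satisfies
$\sigma\omega/\omega\equiv\det M\pmod{\fa}$. Since $v(\fa)>s$, we may take
$J=\sigma\omega/\omega$.

Choose a rational canonical form on $X$ that generates the canonical sheaf
along the divisor defined by $v$. It pulls back to $r\omega$ with
$v(r)=e-\Lambda$. It is invariant, so $J=r/\sigma r$. Both claims follow,
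the second by \eqref{wild}.
\end{proof}

In characteristic $p$, Fogarty proved that $X$ is not Cohen-Macaulay
\cite{Fogarty}. His result requires dimension at least 4 in mixed
characteristic. The next argument covers dimension 3. The line bundle in it
is the one attached to a torsor by Waterhouse \cite{Waterhouse}.

\begin{theorem}
\label{depth}
The module $H^2_P(X,O)$ has the same length as $B^G/\tr(B)$. In particular,
it is nonzero, and $X$ is not Cohen-Macaulay.
\end{theorem}

\begin{proof}
Let $U$ be the punctured spectrum of $B^G$. The punctured spectrum of $B$ is
a $G$-torsor over $U$, with $H^0(O)=B$ and $H^1(O)=0$. So
$H^2_P(X,O)=H^1(U,O)=H^1(G,B)$.

Let $U'=\Spec O_U[G]$. If a finitely generated $B^G[G]$-module $E$ is locally
free on $U'$, its Tate cohomology has finite length. Let $h(E)$ be the
length of $\widehat H^0(G,E)$ minus the length of $H^1(G,E)$. This is
additive in exact sequences and vanishes on modules of finite length. So it
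defines a homomorphism $h\colon K_0(U')\to\Z$.

The module $B$ defines a line bundle $L$ on $U'$. \'Etale locally, $L$ has
transition functions in $G$, so $L^{\otimes p}$ is trivial. Since $U'$ is
quasi-affine, $L$ is generated by finitely many sections, and their Koszul
complex shows that $[L]-1$ is nilpotent in $K_0(U')$. Together with
$[L]^p=1$, this gives $[L]=1$ in $K_0(U')\otimes\Q$. Hence
$h(B)=h(B^G[G])=0$. Finally, $\widehat H^0(G,B)=B^G/\tr(B)$ is nonzero because
$\tr(B)\subset\m$.
\end{proof}

An excellent klt scheme of dimension 3 with a dualizing complex is
Cohen-Macaulay if its closed points have perfect residue fields of
characteristic greater than 5 \cite[Theorem 3 and section 3]{BK}. So
Theorem \ref{depth} proves Theorem \ref{main} for $p\geq7$.

\section{Residue characteristic 2}
\label{p2}

Let $p=2$, and write $T=\tr=D+2$. By Lemma \ref{conormal}, $\fa\subset\m^2$.
So every invariant element of $\m$ lies in $\m^2$, and its quadratic part is
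a square. This applies to 2 and to $Tt$ for $t\in\m$, and it gives the map
$\varphi$ with $Dt\equiv\varphi(t)^2\pmod{\m^3}$.

If $\varphi=0$, the weights $(1,1,1)$ have shift 2 and are bad. Assume from
now on that $\varphi\neq0$. The valuation $\ord_\m$ then has $\Lambda=2$. It
is not wild, since $\bar\tau t$ cannot be a square for all linear forms $t$.
So it is not bad.

\begin{lemma}
If $\varphi$ is not nilpotent, then $X$ is terminal.
\end{lemma}

\begin{proof}
Let $v$ be ramified. Let $B=B_0\subset B_1\subset\cdots$ be the regular local
rings obtained by repeatedly blowing up the maximal ideal $\m_i$ and
localizing at the center of $v$. The group acts on each of them. Let
$d_i=\dim B_i$, choose $\pi_i\in\m_i$ of least value, and put
$\eps_i=\pi_0\cdots\pi_{i-1}$. When $\mu=1$ we take all $\pi_i$ equal. The
log discrepancies $A_i$ of $v$ over $B_i$ satisfy
$A_i=A_{i+1}+(d_i-1)v(\pi_i)$, so the sequence reaches dimension 1.

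The {\it support} of a quadratic form is the smallest space of linear forms
in which it can be written. Consider the following condition.

\smallskip
$(H_i)$: $d_i\geq2$, $D(B_i)\subset\eps_i\m_i^2$, and there is
$y_i\in\m_i-\m_i^2$ whose class lies in the support of the quadratic form
$Q_i=Dy_i/\eps_i\bmod\m_i^3$.
\smallskip

Since $k$ is algebraically closed, $\varphi$ fixes a nonzero vector, so
$(H_0)$ holds. Assume $(H_i)$ and write $\pi=\pi_i$. Let
$j=D\pi/(\pi\eps_{i+1})$. Together with $D(B_{i+1})/\eps_{i+1}$, it
generates an ideal $\fj$ of $B_{i+1}$. We have
\begin{equation}
\label{star}
\frac{Dy_i}{\eps_i\pi^2}=\frac{\sigma\pi}{\pi}\cdot
\frac{D(y_i/\pi)}{\eps_{i+1}}+\frac{y_i}{\pi}\,j.
\end{equation}
Modulo $\pi$, the left side is a local equation of the quadric $Q_i=0$ in the
exceptional divisor.

Suppose that $\fj\subset\m_{i+1}^2$. Then this quadric has multiplicity 2 at
the center of $v$, so its support vanishes there. In particular,
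$y_i/\pi$ and $\pi$ are part of a coordinate system of $B_{i+1}$. By
\eqref{star}, the quadratic part of $D(y_i/\pi)/\eps_{i+1}$ reduces to $Q_i$
modulo $\pi$. Its support therefore contains some
$y_{i+1}=y_i/\pi+\lambda\pi$ with $\lambda\in B_{i+1}$. Since
$D(\lambda\pi)\in\eps_{i+1}\m_{i+1}^3$, we get $(H_{i+1})$.

So there is a first $n=i+1$ with $\fj\not\subset\m_n^2$. If $d_n\geq2$,
every element outside $\m_n^2$ has value at most $A_n-1$. If $d_n=1$, then
$\fj$ is the unit ideal by \eqref{star}. In either case,
$s-v(\eps_n)\leq v(\fj)\leq A_n-1$. Hence
$$\Lambda=A-s\geq 1+\sum_{i<n}(d_i-2)v(\pi_i)\geq 1+\mu\geq 2.$$

Suppose that $v$ is bad. Then $v$ is wild, $\mu=1$, and
$v(j)=s-v(\eps_n)=A_n-1$. The element $j$ is a square modulo $\pi$: it is
$(\varphi(\pi)/\pi)^2$ if $n=1$, and it is zero if $n\geq2$, by minimality
of $n$. If $j$ is a unit, then $n=1$ and $v=\ord_\m$, which is not bad. So
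$d_n\geq2$. By wildness, $D(B_n)/\eps_n$ has value at least $A_n$, so it
lies in $\m_n^2$. Thus $j\notin\m_n^2$, and $j$ is a unit times $\pi$ modulo
$\m_n^2$. Therefore $v(j)=1$, $A_n=2$, and $v=\ord_{\m_n}$.

Now \eqref{star} shows again that $Q_{n-1}$ has multiplicity 2 at the
center, so $v(y_{n-1})\geq2$. By \eqref{wild}, $v(Dy_{n-1})\geq s+3$. So the
left side of \eqref{star} lies in $\m_n^3$. But a nonzero quadric has
multiplicity at most 2 everywhere, a contradiction.
\end{proof}

For nilpotent $\varphi$ we use approximate square roots of invariants. The
ideal $\fc=(2)+\fa$ is generated by the invariants $2,Tx,Ty,Tz$. By Lemma
\ref{conormal}, its preimage in $W[[x,y,z]]$ is stable under partial
derivatives. Given $f\in\m$, let $f^\circ$ be the sum of the square roots of
those terms of $f$ whose exponents are all even. Checking each monomial
modulo 2 gives
\begin{equation}
\label{root}
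f=(f^\circ)^2+\sum_{\emptyset\neq I\subset\{1,2,3\}}x^I\partial_If+2f',
\end{equation}
where $x^I=\prod_{i\in I}x_i$, $\partial_I=\prod_{i\in I}\partial_{x_i}$, and
$w(f')\geq w(f)$ for all weights $w$. For ramified $v$ we have
$v(\fc)\geq s$. Hence
\begin{equation}
\label{root1}
v\big(f-(f^\circ)^2\big)\geq s+\mu\quad\text{for invariant }f\in\m.
\end{equation}

\begin{lemma}
If $\varphi$ is nilpotent of rank 2, then $X$ is terminal.
\end{lemma}

\begin{proof}
Take coordinates with $\varphi(x)=y$ and $\varphi(y)=z$. Replace $y$ by
$(Tx)^\circ$ and then $z$ by $(Ty)^\circ$. For ramified $v$, \eqref{root1}
gives $2b,2c\geq s+\mu$, so $\Lambda\geq a+\mu\geq2$. If $\Lambda=2$, then
$v$ is monomial, $a=1$, and $b=c=(s+1)/2$. Since $Dy$ contains $z^2$, we have
$2c\geq b+s$. So $s=1$ and $v=\ord_\m$.
\end{proof}

It remains to treat $\varphi\circ\varphi=0$. Take adapted coordinates. The
quadratic parts of elements of $\fa$ are multiples of $y^2$. By Lemma
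\ref{conormal}, the cubic part of an invariant in $\m$ is divisible by
$y^2$. In particular,
$$Tx\in(y^2)+\m^4\quad\text{and}\quad Ty,Tz\in y^2\m+\m^4.$$
If $o_S(2)>2$, then $\fc\subset(y^2)+\m^4$. Conditions (a) and (b) of
Theorem \ref{main}(2) are unchanged if we replace $D$ by $T$.

\begin{lemma}
If (a) or (b) fails, then $X$ is not terminal.
\end{lemma}

\begin{proof}
If (a) fails, the weights $(1,2,1)$ have shift 3 and are bad. If (b) fails,
the weights $(1,2,2)$ have shift 3, and $w(\fc)\geq4$. The weight 5 part of
$Ty$ is $\delta y$. Its derivatives in $y$ and $z$ vanish by Lemma
\ref{conormal}, so $\delta y=xQ$ with $Q$ a square. Then
$0=\delta^2y=Q\,\delta x$ by \eqref{closed}, and so $Q=0$. Likewise
$\delta z=0$. Thus $\delta$ kills $y/x^2$ and $z/x^2$, which means that $w$
is wild. It has $\Lambda=2$.
\end{proof}

\begin{lemma}
If (a) and (b) hold, then $X$ is terminal.
\end{lemma}

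\begin{proof}
Suppose that $v$ is bad. If $a\geq c$, make $x$ maximal. In any case, replace
$y$ by $(Tx)^\circ$, so that $2b\geq s+\mu$. Changing $y$ by an element
$u\in\m^2$ preserves (a). Indeed, when $o_S(2)>2$, condition (a) says that
$Ty$ has weight 4 for the weights $(1,2,1)$; this valuation is unchanged,
and $Tu\in\m\fc$ has weight at least 5.

If $b=\mu$, then $s\leq\mu$, so $\Lambda\geq2$ with equality only for
$v=\ord_\m$. Hence $b>\mu$.

Suppose first that $a<c$. We apply (b) for the original coordinates. If 2
contains $x^2$, then $2a=v(2)\geq s$. Otherwise there is an element of
$y^2\m+\m^4$ which contains $x^4$ and has value greater than $a+s$. Since
$v(y^2\m)\geq s+2a$, we get $4a>a+s$. In both cases $3a>s$, and
$$\Lambda\geq a+\tfrac12(s+a)+(a+1)-s>2.$$
This is a contradiction. So $a\geq c=\mu$.

We claim that
\begin{equation}
\label{claim2}
3a>s\quad\text{and}\quad a+b>s.
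\end{equation}
This is clear if $2a\geq s$. Assume that $2a<s$, so that $b>a$. Then
$v(2^\circ)\geq s/2>a$. By Lemma \ref{plane}, the part of $2^\circ$ not
involving $y$ cannot have order 1. So $o_S(2)>2$, and $o_S(Ty)=4$.

We now improve \eqref{root1}: for invariant $f$ with $v(f)\geq s$,
\begin{equation}
\label{root2}
v\big(f-(f^\circ)^2\big)\geq s+a+c.
\end{equation}
Let $w$ have weights $(a,b,c)$. If $w(f)<2a$, the initial form of $f$ is a
combination of monomials $z^i$, $xz^i$ and $yz^i$. The last two kinds are
excluded by Lemma \ref{conormal}, since $v(\fa)>s$. So $v(f)=w(f)<s$, which
is false. Thus $w(f)\geq2a$. As $v(\fa)\geq s+c$, all the error terms in
\eqref{root} now have value at least $s+a+c$, except possibly $zf_z$. It
suffices to show that $v(f_z)\geq s+a$.

Both $Dx$ and $Dy$ have value at least $s+a$. If $Dz$ does too, we are done,
because $f_z\in\fa$. Otherwise $v(\fa)=v(Dz)$. Expand $0=Df$ by Taylor's
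formula in powers of $Dx,Dy,Dz$. Every term involving $Dx$ or $Dy$ has value
at least $v(Dz)+s+a$, since $f_x,f_y\in\fa$. The term in $(Dz)^i$ with
$i\geq2$ has value at least
$$(2a-ic)+(i-1)(s+c)+v(Dz)\geq v(Dz)+s+a.$$
The only other term is $f_zDz$. This proves \eqref{root2}.

Replace $y$ by $(Tx)^\circ$ once more, so that $2b\geq s+a$. Applying
\eqref{root2} to $Ty$ gives $2v((Ty)^\circ)>s+a$. Let $q$ be the part of
$(Ty)^\circ$ not involving $y$. Since $(Ty)^\circ-q\in y\m$, we also have
$2v(q)>s+a$. The quartic form of $Ty$ on $S$ is a square, by Lemma
\ref{conormal} for the weights $(1,2,1)$. So $q$ has order 2. If $v(q)>2a$,
Lemma \ref{plane} gives $\Lambda\geq b+c+v(q)-a-s>c\geq2$, which is false.
So $4a>s+a$, and \eqref{claim2} follows.

By \eqref{claim2}, $\Lambda\geq1+c$. So $v$ is wild and monomial, $c=1$, and
$a+b=s+1$. By \eqref{wild}, $z\,\delta x=ax\,\delta z$, so $x$ divides
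$\delta x$. Since $Dx$ contains $y^2$, this forces $2b>a+s$, that is,
$3a\leq s+1$. Thus $s=3a-1$ and $b=2a$.

If $a\geq2$, then $2a<s$, and so $o_S(Ty)=4$. This gives
$5a-1=b+s\leq v(Ty)\leq4a$, which is false. So $v$ has weights $(1,2,1)$ and
$s=2$. Equations \eqref{closed} and \eqref{wild} applied to $z$ give
$\bar p=\bar\tau\neq0$, and this is a quadratic form in $x,z$. Also
$\delta y=0$, so $Ty$ has initial form $\bar py$. By Lemma \ref{conormal},
$\fa$ has an element of value 2. This contradicts $v(\fa)>s$.
\end{proof}

That proves Theorem \ref{main} for $p=2$.

\section{Residue characteristic 3}
\label{p3}

Let $p=3$. The rank is at most 1, by Lemma \ref{conormal}. In rank 0, the
weights $(1,1,1)$ have shift 1 and are bad. So assume that the rank is 1.
Take adapted coordinates, and put $g=Dy$ and $h=Dz$. Then $\fa=(y,g,h)$ and
$g,h\in\m^2$.

The operator $\tr=D^2+3D+3$ kills $y$ and $h$. In particular,
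$Dg=-3(y+g)$. Comparing coefficients in $\fa/\fa^2$ gives
\begin{equation}
\label{rel3}
g_x+3,\quad g_y+3,\quad g_z,\quad h_x+h_yh_z,\quad h_z^2+3h_z+3\ \in\ \fa.
\end{equation}
From this, and Lemma \ref{conormal} for the invariant 3, we get
$$g,3\in(y^2)+\m^3\quad\text{and}\quad h\in\lambda z^2+y\m+\m^3$$
for some $\lambda\in k$. Below, (a) and (b) are the conditions of Theorem
\ref{main}(3).

\begin{lemma}
If (a) fails, then $X$ is not terminal.
\end{lemma}

\begin{proof}
Let $\Gamma(x,z)$ be the quartic part of $g$ on $S$, and $H(x,z)$ the cubic
part of $h$ on $S$. If $\Gamma=0$, the weights $(1,3,1)$ have shift 2 and are
bad. We show that $\Gamma\neq0$ is impossible.

The weights $(2,5,2)$ have shift 3, with
$\delta=y\partial_x+\Gamma\partial_y$. By \eqref{rel3}, $H_x=0$, and both
$\Gamma_z$ and $\bar p$ are scalar multiples of $H$. So $H=l^3$ for a linear
form $l$, and $\Gamma_z=\kappa H$ with $\kappa\in k$. By \eqref{closed},
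$\bar pH=-\delta^2H=0$, so $\bar p=0$. Then $0=\delta^3x=y\Gamma_x$, and
Euler's identity gives $\Gamma=\kappa zH$.

Suppose that this is nonzero. Write $g=\kappa zN(l)+g'$, with $w(g')\geq9$.
The monomials of weight 9 are $y$ times a quadratic monomial in $x,z$. None
occurs in $g'$, because $g'_y\in\fa+(3)\subset(y)+\m^3$. So $w(Dg')\geq13$,
and $Dg$ has initial form $\kappa H^2$, of weight 12. But $w(3)\geq7$, so the
weight 12 part of $Dg=-3(y+g)$ is divisible by $y$. This is a contradiction.
\end{proof}

\begin{lemma}
If (b) fails, then $X$ is not terminal.
\end{lemma}

\begin{proof}
First use the weights $(1,3,2)$. Then $g,h,3$ have weight at least 4. So an
initial form of weight at most 3 of an element of $\fa+(3)$ is a multiple of
$y$. The partial derivatives of $g$ and of 3 lie in this ideal. It follows
that neither $g$ nor 3 contains a monomial of weight 4 or 5, except possibly
$x^5$. So the weights have shift 2, and $\bar p=0$. Since $\delta^3x=0$, $g$
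does not contain $x^5$ either. Thus $w(g)\geq6$ and $w(3)\geq5$.

Adding a multiple of $x^2$ to $z$ preserves $w$, and lets us assume that $h$
does not contain $xy$. Since $h_x+h_yh_z\in\fa$ and $w(h_yh_z)\geq4$, $h$ then
contains neither $x^4$ nor $x^2z$.

Now the weights $(1,3,3)$ have shift 2, with $\bar p=0$ and
$\delta=y\partial_x+(\beta x^5+\gamma x^2y)\partial_z$. We have
$0=\delta^3z=2\beta x^3y^2+2\gamma y^3$. So $\delta=y\partial_x$, which kills
$y/x^3$ and $z/x^3$. This valuation is therefore wild, with $\Lambda=3$.
\end{proof}

\begin{lemma}
If (a) and (b) hold, then $X$ is terminal.
\end{lemma}

\begin{proof}
Suppose that $v$ is bad. By Lemma \ref{chain},
\begin{equation}
\label{ineq3}
\Lambda\geq2a+c-s.
\end{equation}
Let $f\in\{g,h,3\}$ contain $x^3$. Note that $v(f)\geq\min(c+s,2s)$.

{\it Case 1: $\lambda\neq0$.} By \eqref{rel3}, $\det M=1+h_z$. Also,
$x,y,h_z$ are coordinates. Lemma \ref{jac} gives $c':=v(h_z)\geq s$, so
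$\Lambda\geq2a+c'-s\geq2a$. Hence $v$ is wild and $a=1$. If $c'=s$, then
$3\nmid\Lambda$ by Lemma \ref{jac}, so $\Lambda=2$. By Lemma \ref{chain}, 3
then divides both $s$ and $s+1$, which is absurd. So $c'=s+1$ and
$\Lambda=3$, and Lemma \ref{chain} gives $b=c'\geq3$. Then $s\geq2$ and
$c\geq2$, so $v(f)\geq4$. But $x^3$ has value 3, and all the other monomials
of $f$ have greater value. This is a contradiction.

{\it Case 2: $\lambda=0$ and $a<c$.} Here $f\in y\m+\m^3$ and
$v(y\m)\geq2a+s$. So $a\geq s$ or $v(f)=3a$. Either way, $2a>s$. By
\eqref{ineq3}, $\Lambda\geq3$, with equality only if $c=2$. By Lemma
\ref{chain}, $v$ is not bad.

{\it Case 3: $\lambda=0$ and $a\geq c$.} Here $o_S(g)=3$. Make $x$ maximal.
This changes $y$ by an element of $y\m+\m^3$ and $g$ by an element of
$y\m+\m^4$, so we still have $o_S(g)=3$. Let $g_0$ be the part of $g$ not
involving $y$. Since $g-g_0\in(yg_y,y^2)$ and $g_y\in\fa+(3)$, we have
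$v(g_0)\geq a+2s$. If $a<s$, Lemma \ref{plane} gives $s>a>c\geq2$ and
$\Lambda\geq b+c-a\geq s+c>3$. So $a\geq s$, and $\Lambda\geq s+c\geq2$. Thus
$v$ is wild and $c\leq2$. By Lemma \ref{chain}, \eqref{ineq3} is strict,
which forces $s=a=c=1$. Then $v(h)=2$ by \eqref{wild}, contrary to
$h\in y\m+\m^3$.
\end{proof}

That proves Theorem \ref{main} for $p=3$.

\section{Residue characteristic 5}
\label{p5}

Let $p=5$. In rank 0, the weights $(1,1,1)$ are again bad. In rank 1, take
adapted coordinates and put $g=Dy$ and $h=Dz$. Let
$q=\alpha x^2+\beta xz+\gamma z^2$ be the quadratic part of $g$ on $S$.
Condition (4) of Theorem \ref{main} says that $\alpha\neq0$.

The weights $(2,3,2)$ have shift 1, with $\delta=y\partial_x+q\partial_y$. We
compute
$$\delta^5x=(q_x^2+6\alpha q)y=(\beta^2-4\alpha\gamma)z^2y.$$
So $\bar p=-(\beta^2-4\alpha\gamma)z^2$. Since $w(\fa)=3$, Lemma
\ref{conormal} shows that $\bar p=0$. Thus $q$ is a square.

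\begin{lemma}
In rank 1, if $\alpha=0$, then $X$ is not terminal.
\end{lemma}

\begin{proof}
We have $q=\gamma z^2$. If $\gamma=0$, the weights $(1,2,1)$ have shift 1 and
are bad. Otherwise, the weights $(4,7,5)$ have shift 3, with
$\delta=y\partial_x+\gamma z^2\partial_y+\kappa x^2\partial_z$. Here
$\delta^5x\equiv4\gamma^2\kappa xz^3\pmod y$, so $\kappa=0$ by
\eqref{closed}. Then the weights $(2,4,3)$ have shift 2 and are bad.
\end{proof}

\begin{lemma}
In rank 1, if $\alpha\neq0$, then $X$ is terminal.
\end{lemma}

\begin{proof}
Replacing $x$ by a combination of $x$ and $z$, we arrange that $q=x^2$.
Adding a multiple of $y$ to $z$, we arrange that $h$ does not contain $x^2$.
Both properties persist when we add an element of $(z^2)$ to $x$. (We always
keep $y=Dx$.) Suppose that $v$ is bad.

Call $\theta\in(0,2]$ {\it admissible} if the weights $w=(2,3,\theta)$ have
shift 1. Then
\begin{equation}
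\label{adm}
a\geq2\min(c/\theta,s).
\end{equation}
Otherwise $b\geq a+s>3a/2$ and $c>\theta a/2$, so $x^2$ is the only monomial
of least value in $g$. That would give $2a=v(g)\geq a+2s$, contrary to
$a<2s$.

Let $\theta$ be the least admissible number. It is determined by the
monomials $z^i,xz^i,yz^i$ in $g$ and $z^i$ in $h$. It exists because $g$ or
$h$ contains a power of $z$, and $4/\theta$ is an integer. With
$Z=z^{1/\theta}$, we have
$$\delta=y\partial_x+(x^2+\alpha_1yZ+\alpha_2xZ^2+\alpha_4Z^4)\partial_y
+\kappa Zz\partial_z,$$
where terms with fractional exponents are absent.

We claim that the coordinates can be chosen so that $\rho:=c/\theta$ is at
least $s$. Suppose that $\rho<s$. By \eqref{adm}, $v\geq\rho w$ on $B$. So
$v(f)=\rho w(f)$ whenever the $w$-initial form of $f$ is a multiple of a
power of $z$. Since $v(h)\geq c+s$, this gives $\kappa=0$. Adding
$\alpha_2Z^2/2$ to $x$ preserves $w$ and makes $\alpha_2=0$. Now
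$$\delta^5x\equiv\alpha_1Z(x^2+\alpha_4Z^4)(4x+\alpha_1^2Z^2)\pmod y,$$
so $\alpha_1=0$. Then $\delta^5x=\alpha_4Z^4y$, so $\bar p=-\alpha_4Z^4$.
Since $v(5)\geq4s>4\rho$, we get $\alpha_4=0$. Thus in the new coordinates a
smaller $\theta$ is admissible. The integer $4/\theta$ has increased and $c$
is unchanged, so the claim follows by repeating this step.

By \eqref{adm}, $a\geq2s$. Lemma \ref{chain} gives $\Lambda\geq s+c\geq2$. So
$v$ is wild and $c\leq4$. The inequality in that lemma is therefore strict:
\begin{equation}
\label{ineq5}
5\geq\Lambda\geq s+c+2(a-2s)+1.
\end{equation}
By \eqref{wild}, $v(h)=c+s\leq4$. The monomials of $h$ involving $x$ or $y$
have greater value, as $x^2$ is absent. So $h$ contains $z^i$ with
$(i-1)c=s$. It follows that $\rho=s$, $Z=z^{i-1}$, $\kappa\neq0$, and
$\bar\tau=\kappa\bar Z/c$. From here on, bars refer to $v$.

If $a=2s$, then $\bar y=2s\bar\tau\bar x$ and $\bar g=3s\bar\tau\bar y$.
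Comparing with
$$\bar g=\bar x^2+\alpha_1\bar y\bar Z+\alpha_2\bar x\bar Z^2+\alpha_4\bar Z^4,$$
we see that $\bar x/\bar Z^2$ is algebraic over $k$, hence in $k$. After
subtracting a multiple of $Z^2$ from $x$, we may therefore assume that
$a>2s$. Inequality \eqref{ineq5} still holds. It forces $s=c=1$, $a=3$ and
$A=9$.

Then $y'=y-3\kappa xz$ has value at least 5. By \eqref{snc}, $v$ is monomial
in $x,y',z$, with weights $(3,5,1)$. Since $Dy'$ contains $x^2$, we have
$v(Dy')\leq6$. But $v(Dy')>6$ by \eqref{wild}, a contradiction.
\end{proof}

\begin{lemma}
In rank 2, $X$ is terminal if and only if the length $n$ of $B/\fa$ is 4
or 5.
\end{lemma}

\begin{proof}
Take coordinates $x$, $y=Dx$, $z=Dy$, and put $g=Dz\in\m^2$. Then
$\fa=(y,z,g)=(y,z,x^n)$. On $\fa/\fa^2$, the operator $D$ is cyclic, with
characteristic polynomial $\chi(t)=t^3-g_zt^2-g_yt-g_x$. By Lemma
\ref{conormal}, $\chi(t)$ divides $\sum_{i=0}^4(1+t)^i$ over $B/\fa$. Write
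the quotient as $t-\eta$. Then $\zeta=1+\eta$ is a root of the fifth
cyclotomic polynomial, and so $\chi(t)=\prod_{i=2}^4(t+1-\zeta^i)$.
Therefore, in $B/\fa$,
$$g_z\in(\eta),\qquad g_y\in(\eta^2),\qquad g_x=\eta^3(\text{unit}),\qquad
\det M=(1+\eta)^{-1}.$$
The order of $g_x$ in $x$ is at least $n-1$, with equality if $5\nmid n$. So
$n\neq2,3,6$. Also, $\eta$ has order 1 if $n=4$, and order at least 2 if
$n\geq5$.

Suppose that $n\geq5$. Then the weights $(1,2,3)$ have shift 1, with
$\delta=y\partial_x+z\partial_y+\lambda y^2\partial_z$. As
$\delta^5x=2\lambda(z^2+\lambda y^3)$ is divisible by $y$, we have
$\lambda=0$. Thus
\begin{equation}
\label{gshape}
g\in x^n(\text{unit})+(x^4y,\,x^2z,\,xy^2,\,y^3,\,yz,\,z^2).
\end{equation}
If $n\geq7$, the weights $(1,3,5)$ have shift 2 and are bad.

Now let $n=4$ or 5, and suppose that $v$ is bad. We have $b\geq a+s$ and
$c\geq b+s$, so $\Lambda\geq3a-s$. This is strict if $v$ is wild, since
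equality would give both $5\mid b$ (Lemma \ref{chain}) and $v(Dy)=b+s$.

We claim that $4a\geq3s$. For $n=4$, Lemma \ref{jac} even gives $a\geq s$.
For $n=5$ and $a<s$, \eqref{gshape} gives $5a=v(g)\geq a+3s$. This proves
the claim. It follows that $\Lambda>1$, so $v$ is wild and $3a-s\leq4$. The
only solutions are $a=s=1$ and $a=s=2$.

For $n=5$, \eqref{wild} now gives $b=2s$, $c=3s$ and $v(g)=4s$, whereas
\eqref{gshape} gives $v(g)\geq5s$. For $n=4$, Lemma \ref{jac} shows that
$5\nmid\Lambda$ and $\bar\tau\in k\bar x$. So $\Lambda\leq4$ and $a=s=1$. Then
$\bar y\in k\bar x^2$, so some $y'=y-\lambda x^2$ has value at least 3, and
$z'=Dy'$ has value at least 4. Since $A\leq8$, $v$ is monomial in $x,y',z'$
with weights $(1,3,4)$. But \eqref{wild} gives
$\bar z'\in k\bar x\bar y'$, a contradiction.
\end{proof}

The proof of Theorem \ref{main} is complete.

\section{Factorial examples}
\label{ufd}

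\begin{lemma}
\label{factorial}
Suppose that integer weights $w$ have integer shift $s$, with $w(p)>(p-1)s$
and $w_1+w_2+w_3\geq ps$. Suppose that $\delta$ vanishes only at the origin
of $A^3_k$, and that no monomial has weight $s$. Then $\widehat B^G$ is a
unique factorization domain.
\end{lemma}

\begin{proof}
We have $\delta^p=0$ on $R=k[x,y,z]$. For a graded module $E$ over
$k[\delta]/(\delta^p)$, put $h^0(E)=\ker\delta/\im\delta^{p-1}$ and
$h^1(E)=\ker\delta^{p-1}/\im\delta$. Consider the exact \v Cech complex
$$0\to R\to\bigoplus R_{x_i}\to\bigoplus R_{x_ix_j}\to R_{xyz}\to H\to0.$$
The vector field $\delta$ has no zeros on these localizations, and
$\delta^{p-1}(f^{p-1})\equiv-(\delta f)^{p-1}\pmod f$. So the image of
$\delta^{p-1}$ is the unit ideal in the ring of constants of each
localization. Hence the three middle terms are free over
$k[\delta]/(\delta^p)$. The connecting maps give
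$$h^1(R)_n\cong h^0(H)_{n-(p+1)s}.$$
Since $H$ vanishes in degrees above $-\sum w_i$, we get $h^1(R)_n=0$ for
$n>s$.

The class group of $\widehat B^G$ injects into $H^1(G,\widehat B^*)$
\cite[Chapter III]{Samuel}. Let $u\neq1$ be a unit of norm 1. By Hilbert's
Theorem 90, $n=w(u-1)$ is at least $s$. There are no monomials of weight $s$,
so $n>s$. Write $\tr=(\sigma-1)^{p-1}+p\xi$ in $\Z[G]$, and let this act
multiplicatively on $u$. The term $p\xi$ contributes only in weights at
least $\min(pn,n+w(p))>n+(p-1)s$. So $\delta^{p-1}$ kills the initial form
of $u-1$. That form is therefore $\delta\bar f$, for some $f$ of weight
$n-s>0$. Dividing $u$ by $\sigma(1+f)/(1+f)$ increases $n$. By completeness,
$u$ is a coboundary.
\end{proof}

The following actions are defined by norm equations, in the manner of Artin,
Peskin, and Lorenzini--Schr\"oer \cite{Artin1,Peskin,LS}.

\begin{proof}[Proof of Theorem \ref{examples}(1)]
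Let $\mathcal O=W[\zeta]$, with $\zeta$ a primitive $p$th root of unity, and
let $\pi=\zeta-1$. For $2\leq d\leq p$, put
$$L_d=\prod_{i=1}^{d-1}(\sigma-\zeta^i),\qquad
V_d=\mathcal O[\sigma]/((\sigma-1)L_d).$$
Then $V_d$ is a representation of $G$. If $x$ is its generator, it has the
basis $x,Dx,\ldots,D^{d-2}x,L_dx$, and $L_dx$ is invariant. Also,
$L_d\equiv D^{d-1}\pmod\pi$.

Take the symmetric algebra over $\mathcal O$ of the representation in the
table, and impose the invariant equations shown. Impose also $\pi=0$ to get
an example over $k$, or $\pi=N(x)^2$ to get one in mixed characteristic.
$$\begin{array}{c|c|c|l}
p&\text{representation}&\text{generators}&\text{equations}\\ \hline
2&V_2\oplus V_2\oplus V_2&x,y,z&L_2x=N(y),\ L_2y=N(z),\ L_2z=N(x)^2\\
3&V_3\oplus V_2&x,z&L_3x=N(z),\ L_2z=N(x)\\
5&V_4&x&L_4x=N(x)
\end{array}$$
Put $y=Dx$ for $p=3,5$, and $z=Dy$ for $p=5$. Each equation eliminates one
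parameter at the origin. So near the origin we get a regular 3-fold $Y$ with
coordinates $x,y,z$. If $\pi=N(x)^2$, then $p\neq0$ in its local ring, which
is therefore flat over $W$.

For the weights below, the norms in the equations have the corresponding
$p$th powers as initial forms, and $w(\pi)>s$. We read off $\delta$:
$$\begin{array}{c|c|c|l}
p&\text{weights}&s&\delta\\ \hline
2&(7,11,13)&15&y^2\partial_x+z^2\partial_y+x^4\partial_z\\
3&(5,13,7)&8&y\partial_x+z^3\partial_y+x^3\partial_z\\
5&(3,7,11)&4&y\partial_x+z\partial_y+x^5\partial_z
\end{array}$$
Each $\delta$ vanishes only at the origin, so the fixed point is isolated.
The three actions are of types (1), (3) and (5) in Theorem \ref{main}. So
$Y/G$ is terminal and not Cohen-Macaulay. The hypotheses of Lemma
\ref{factorial} hold in each row.
\end{proof}

\section{Local cohomology of any length}
\label{long}

As in \cite{T2}, we take the product of a ramified curve with a surface whose
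quotient is one of Artin's du Val singularities \cite{Artin2}. Theorem
\ref{main} allows the curve to be arbitrarily ramified.

\begin{proof}[Proof of Theorem \ref{examples}(2)]
Define a $W$-algebra $E$ with an action of $G$ as follows. For $p=2$ and 3,
let $E=W[u_0^{\pm1},u_1^{\pm1}]$, with $\sigma(u_0,u_1)$ equal to
$(1/u_0,1/u_1)$ and $(u_1,1/(u_0u_1))$, respectively. For $p=5$, let
$$E=W[u_i:i\in\Z/5]/(u_{i-1}u_{i+1}-u_i-1),\qquad\sigma u_i=u_{i+1}.$$
This is the cluster algebra of type $A_2$ \cite{FZ}. The relations show that
it is spanned by the monomials in two consecutive variables. These are
linearly independent, since they have distinct lowest terms as Laurent
polynomials in $u_0,u_1$.

In all three cases, $E$ has a basis consisting of 1 and of free $G$-orbits.
The fixed point scheme of $\Spec(E/p)$ is supported at one point. It is
$\{u^3=1\}$ for $p=3$ and $\{u^2=u+1\}$ for $p=5$. Near that point, $\Spec E$
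is smooth over $W$, and the invariant form $du_0\wedge du_1/(u_0u_1)$
generates its canonical sheaf.

Let $m$ be a positive integer prime to $p$. Let $R_0$ be $k[t]_{(t)}$, or a
finite extension of $W$ with uniformizer $t$ and ramification index greater
than $m$. The equation $\theta^p-\theta=t^{-m}$ defines a totally ramified
$G$-extension $R$ of $R_0$, whose uniformizer $z$ satisfies
$Dz=z^{m+1}(\text{unit})$ \cite[section III.2]{FV}. Let
$Y=\Spec(E\otimes_WR)$ with the diagonal action, spread out to a variety
in characteristic $p$. There is one fixed point $P$. The action is of type
(1), (3) or (4) in Theorem \ref{main}; for odd $p$, this is because
$o_C(Dy)$ is the length of the fixed point scheme of $\Spec(E/p)$. So $X=Y/G$
is terminal.

As a $G$-module, $E\otimes_WR$ is the sum of $R$ and an induced module. By
Theorem \ref{depth}, the length of $H^2_P(X,O)$ is that of $R_0/\tr(R)$. By
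\cite[Chapter V, Lemma 4]{Serre}, this is
$$\lfloor(p-1)(m+1)/p\rfloor=m-\lfloor m/p\rfloor.$$
Every positive integer $\ell$ occurs, and $p-1$ divides $\ell$ exactly when
$p$ divides $m+1$. In that case the different $(z^{(p-1)(m+1)})$ is generated
by a power of $t$. So the canonical sheaf of $Y$ has an invariant generator
near $P$, and $K_X$ is Cartier.
\end{proof}

\begin{remark}
The same proof applies to $R=W[\zeta_{p^2}]$, for which $m=p-1$. For $p=3$
and 5, the surface $\Spec E$ agrees near its fixed point with $\P^2$ and with
the quintic del Pezzo surface, with the actions used in \cite{T2}. Being
terminal, being Cohen-Macaulay, and having Cartier canonical class can all
be checked after base change from $\Z_p$ to $W(\overline{\F}_p)$. So the four
quotients proposed in \cite[Remarks 6.2, 7.2, 8.2, 9.2]{T2}, built from the
curve $\theta^p-\theta=t^{1-p}$ and from $\Z_p[\zeta_{p^2}]$, are terminal
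and not Cohen-Macaulay, with $K_X$ Cartier.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Artin1} M.~Artin. Wildly ramified $\Z/2$ actions in dimension two.
{\it Proc.\ Amer.\ Math.\ Soc.} {\bf 52} (1975), 60--64.

\bibitem{Artin2} M.~Artin. Coverings of the rational double points in
characteristic $p$. {\it Complex analysis and algebraic geometry}, 11--22.
Iwanami Shoten (1977).

\bibitem{ABL} E.~Arvidsson, F.~Bernasconi, and J.~Lacini. On the
Kawamata-Viehweg vanishing theorem for log del Pezzo surfaces in positive
characteristic. {\it Compos.\ Math.} {\bf 158} (2022), 750--763.

\bibitem{BK} F.~Bernasconi and J.~Koll\'ar. Vanishing theorems for threefolds
in characteristic $p>5$. arXiv:2012.08343.

\bibitem{FV} I.~Fesenko and S.~Vostokov. {\it Local fields and their
extensions}, 2nd ed. Amer.\ Math.\ Soc.\ (2002).

\bibitem{Fogarty} J.~Fogarty. On the depth of local rings of invariants of
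cyclic groups. {\it Proc.\ Amer.\ Math.\ Soc.} {\bf 83} (1981), 448--452.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky. Cluster algebras I: Foundations.
{\it J.\ Amer.\ Math.\ Soc.} {\bf 15} (2002), 497--529.

\bibitem{Kollar} J.~Koll\'ar. {\it Singularities of the minimal model
program.} Cambridge (2013).

\bibitem{LS} D.~Lorenzini and S.~Schr\"oer. Moderately ramified actions in
positive characteristic. arXiv:1904.08371.

\bibitem{MS} D.~Morrison and G.~Stevens. Terminal quotient singularities in
dimensions three and four. {\it Proc.\ Amer.\ Math.\ Soc.} {\bf 90} (1984),
15--20.

\bibitem{Peskin} B.~Peskin. Quotient-singularities and wild $p$-cyclic
actions. {\it J.\ Algebra} {\bf 81} (1983), 72--99.

\bibitem{Posva} Q.~Posva. Pathological MMP singularities as
$\alpha_p$-quotients. arXiv:2501.01179.

\bibitem{Samuel} P.~Samuel. {\it Lectures on unique factorization domains.}
Tata Institute (1964).

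\bibitem{Serre} J.-P.~Serre. {\it Local fields.} Springer (1979).

\bibitem{T1} B.~Totaro. The failure of Kodaira vanishing for Fano varieties,
and terminal singularities that are not Cohen-Macaulay. arXiv:1710.04364.

\bibitem{T2} B.~Totaro. Terminal 3-folds that are not Cohen-Macaulay.
arXiv:2407.02608.

\bibitem{Waterhouse} W.~Waterhouse. Principal homogeneous spaces and group
scheme extensions. {\it Trans.\ Amer.\ Math.\ Soc.} {\bf 153} (1971), 181--189.

\bibitem{XZ} L.~Xiao and I.~Zhukov. Ramification of higher local fields,
approaches and questions. {\it St.\ Petersburg Math.\ J.} {\bf 26} (2015),
695--740.

\bibitem{Yasuda} T.~Yasuda. Discrepancies of $p$-cyclic quotient varieties.
{\it J.\ Math.\ Sci.\ Univ.\ Tokyo} {\bf 26} (2019), 1--14.

\end{thebibliography}
\end{document}
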